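\documentclass[aps,prb]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{N--N bonds in amorphous silicon nitride from truncated diffraction data:
a model-free test and the sharp detection limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On the basis of molecular dynamics simulations, Ippolito and Meloni assigned the
peak at $1.3$~\AA\ in the neutron radial distribution function of amorphous
Si$_3$N$_4$ to N--N bonds. We determine when such bonds can be proved, and
counted, from diffraction alone, with no force field and no assumed peak shape.
Let the structure factor be known up to a wave vector $K$, let the bonds have
length $d$, and let all other pairs form a continuum beyond $R$. For exact data
the smallest provable concentration decays as $\exp(-K\sqrt{R^2-d^2})$, and we
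find its asymptotic prefactor. For N--N bonds this exponent is four times the
best one attainable with a modification function. For noisy data we find the
limit at every noise level, up to powers of $K$. We also give a test in closed
form. With representative peak widths, data up to $18.2$~\AA$^{-1}$ with a root
mean square error of $10^{-3}$ decide between the simulated N--N concentration
and a network without N--N bonds, although at this cutoff a termination ripple
imitates the peak. All results are analytical, and no measured data are analyzed.
\end{abstract}

\maketitle

\section{Introduction}

Amorphous silicon nitride (a-SiN$_x$) is used to store charge in non-volatile
memories. Its traps are related to departures from the ideal network, in which
fourfold Si and threefold N atoms alternate. It is therefore important to know
how many homopolar bonds the material contains.

The structure of a-Si$_3$N$_4$ has been measured by X-ray\cite{Aiyama} and
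neutron\cite{Misawa} diffraction. The Si--N bond length is $1.73$~\AA, and a N
atom has on average $2.78$ Si neighbors. The neutron Radial Distribution Function
(RDF) also shows a small peak near $1.3$~\AA. Ippolito and Meloni\cite{IM}
reproduced this peak by classical Molecular Dynamics (MD) and assigned it to
N(Si$_n$N$_m$) units, in which a N atom is bonded to $n$ Si and $m$ N atoms.
Their stoichiometric sample contains $15\%$ of N(Si$_2$N) and $1.5\%$ of
N(SiN$_2$) units. This amounts to $n_{NN}=0.18$ N neighbors per N atom, at about
$1.34$~\AA. Later work favors a chemically ordered network. Hintzsche et
al.\cite{Hintzsche} found, by density functional theory, the local structure of
the crystal. A recent machine-learned potential gives a negligible amount of
homopolar bonds.\cite{Pedretti} Relaxing a classical sample {\em ab initio} does
not settle the matter, because the relaxed structures inherit the topology of
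their parent.\cite{Cottom}

One would like the diffraction data to decide. However, the structure factor
$S(Q)$ is known only for $Q\le K$, and the truncation surrounds the strong Si--N
peak with ripples. Modification functions\cite{Lorch,Soper} damp the ripples at
the cost of resolution. Peak fitting, reverse Monte Carlo\cite{RMC} and Gaussian
process inference\cite{Sullivan} supply the missing information from a model or
from a prior. None of these methods shows that {\em every} structure without
N--N bonds disagrees with the data.

Statements of this kind can be obtained from the positivity of the RDF. The idea
goes back to the Markov moment problem\cite{Krein} and to the band-limited
majorants of Beurling and Selberg.\cite{Vaaler} It is now used to bound spectral
densities in lattice field theory by numerical
optimization.\cite{Lawrence,Abbott,Mutzel} The general method does not say how
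large $K$, and how small the error, must be. Related limits are known for
separated point sources,\cite{Candes} for the extrapolation of entire
functions,\cite{Batenkov} and, without noise, for the mass that can be hidden at
a point inside a continuous spectrum.\cite{Eichinger} To our knowledge they have
not been obtained for a weak population lying below a continuum of distances.

The aim of this work is to replace the comparison of peaks made in
Ref.~\onlinecite{IM} by a criterion that does not depend on a force field, and
to find its sharp limit as a function of both $K$ and the experimental error. We
shall then turn the criterion into an explicit test for the concentration
reported in that work.

In Sec.~\ref{sec:details} we define the bounds that the data impose on the number
of N--N bonds. In Sec.~\ref{sec:results} we derive the detection limit and the
test. Sec.~\ref{sec:conclusions} contains the conclusions.

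\section{Theoretical details\label{sec:details}}

We consider an isotropic, hydrogen-free sample of known number density $\rho$.
Its neutron RDF is the measure $d\mu=4\pi\rho r^2g(r)\,dr$, in which we also
allow sharp shells. With $\sinc t=\sin t/t$,
\begin{equation}
S(Q)-1=\int_0^\infty \sinc(Qr)\,[d\mu-4\pi\rho r^2dr].
\end{equation}
The scattering lengths $b_{Si}=4.149$~fm and $b_N=9.36$~fm are both
positive,\cite{Sears} so that $\mu\ge0$. As in Ref.~\onlinecite{IM}, very short
pairs are attributed to N--N bonds. We take as such the pairs shorter than a
distance $R\simeq1.5$~\AA. Their weight is
\begin{equation}
w=\mu([0,R))=\frac{x(1+x)b_N^2}{(b_{Si}+xb_N)^2}\,n_{NN}.
\label{eq:w}
\end{equation}
At $x=4/3$ the coefficient is $0.986$, and the sample of Ref.~\onlinecite{IM} has
$w=0.177$. The weight of the Si--N shell is $0.874$ times the number of Si
neighbors of a N atom.

The data consist of $\rho$, a function $S_{\rm obs}$ on $[0,K]$, and a bound
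$0\le\eps<1$ on its root mean square error:
\begin{equation}
\frac{3}{K^3}\int_0^KQ^2\,[S_{\rm obs}(Q)-S(Q)]^2\,dQ\le\eps^2 .
\label{eq:error}
\end{equation}
The error may be systematic, and it includes that of any extrapolation to $Q=0$.

We call {\em test function} a real, even, entire function $H$ of exponential type
at most $K$, with $H(r)=O(r^{-4})$ on the real axis. By the Paley--Wiener theorem
its transform $\hat H(Q)=4\pi\int_0^\infty r^2H(r)\sinc(Qr)\,dr$ vanishes for
$Q\ge K$. We set
\begin{equation}
L(H)=\rho\hat H(0)+\frac1{2\pi^2}\int_0^KQ^2[S_{\rm obs}-1]\hat H\,dQ,
\qquad
\|H\|^2=\frac{2K^3}{3\pi}\int_0^\infty r^2H^2\,dr .
\label{eq:L}
\end{equation}
Parseval's identity and the Cauchy--Schwarz inequality give $\sup|H|\le\|H\|$ and
\begin{equation}
\Big|\int H\,d\mu-L(H)\Big|\le\eps\|H\| .
\label{eq:compatible}
\end{equation}
There is no truncation error in this relation. We say that a measure $\mu\ge0$
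with $\int(1+r^2)^{-2}d\mu<\infty$ is {\em compatible} with the data if it obeys
Eq.~(\ref{eq:compatible}) for all test functions. The true RDF is compatible.

Let $w_-$ be the least weight that a compatible measure gives to $[0,R)$. Let
$w_+(I)$ be the greatest weight that it gives to a closed bounded interval $I$.
The data {\em prove} the presence of N--N bonds when $w_->0$. Denoting indicator
functions by $\chi$, one has
\begin{equation}
w_-=\sup_{H\le\chi_{[0,R)}}\big[L(H)-\eps\|H\|\big],\qquad
w_+(I)=\inf_{H\ge\chi_I}\big[L(H)+\eps\|H\|\big],
\label{eq:dual}
\end{equation}
where the constraints are imposed for $r\ge0$.

This is the usual duality of moment problems,\cite{Krein,Lawrence} and we check
it in the present setting. By Eq.~(\ref{eq:compatible}) the right-hand sides are
valid bounds, so we must show that they are attained. For bounded Borel functions
$\phi=O(r^{-4})$ let $q(\phi)=\inf_{H\ge\phi}[L(H)+\eps\|H\|]$. This functional
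is sublinear, and it is at least $\int\phi\,d\mu$. It is finite because the test
function $H_0=r^{-4}[1-\sinc(Kr/2)]^2$ is comparable to $(1+r^2)^{-2}$. Given
$\phi_0$, the Hahn--Banach theorem provides a linear $\Lambda\le q$ with
$\Lambda(\phi_0)=q(\phi_0)$. Since $q(\phi)\le0$ for $\phi\le0$, $\Lambda$ is
positive. On continuous functions of compact support it is thus given by a
measure $\mu'\ge0$, with $\int H_0\,d\mu'\le\Lambda(H_0)$. A continuous
$\phi=o(r^{-4})$ differs from such a function by an arbitrarily small multiple of
$H_0$, so that $\Lambda(\phi)=\int\phi\,d\mu'$ as well. Hence $\mu'$ obeys
Eq.~(\ref{eq:compatible}) for $H((1-\eta)r)\sinc^2(\eta Kr/2)$, and, letting
$\eta\to0$, for every test function $H$. Finally, positivity gives
$\mu'(I)\ge\Lambda(\chi_I)$ and $\mu'([0,R))\le\Lambda(\chi_{[0,R)})$. The
choices $\phi_0=\chi_I$ and $\phi_0=-\chi_{[0,R)}$ prove Eq.~(\ref{eq:dual}).

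We shall use three standard facts on an entire function $h$ of type at most $K$
with $|h|\le a$ on the real axis.\cite{Boas} First,
$|h(z)|\le a\,e^{K|{\rm Im}\,z|}$. Second, $|h'|\le Ka$ on the real axis
(Bernstein's inequality). Third, if $h\ge0$ on the real axis, then $h=FF^*$ with
$F$ entire of type at most $K/2$ and $F^*(z)=\overline{F(\bar z)}$ (Akhiezer's
factorization).

\section{Results and discussion\label{sec:results}}

\subsection{The peak at 1.3~\AA\ and the termination ripple}

Before presenting the results, we show why the position and the height of the
peak are not sufficient evidence. A Gaussian shell of weight $W$, radius $r_0$
and width $\sigma$ adds $We^{-\sigma^2Q^2/2}\sinc(Qr_0)$ to $S(Q)$. To the RDF
computed from the truncated data it adds
\begin{equation}
\frac{Wr}{\pi r_0}\,[P(r-r_0)-P(r+r_0)],\qquad
P(t)=\int_0^Ke^{-\sigma^2Q^2/2}\cos(Qt)\,dQ .
\label{eq:ripple}
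\end{equation}
The first positive side lobe lies near $r_0-7.7/K$. For the Si--N shell this is
$1.3$~\AA\ when $K\simeq18$~\AA$^{-1}$. Let us take $K=18.16$~\AA$^{-1}$,
$r_0=1.73$~\AA, $W=0.874\times2.78=2.43$ and a representative width
$\sigma=0.06$~\AA. At $r=1.30$~\AA\ the two values of $P$ are $1.27$ and
$-0.18$~\AA$^{-1}$, and the lobe has height $0.84$~\AA$^{-1}$. A true N--N shell
with $W=0.177$, $r_0=1.34$~\AA\ and $\sigma=0.04$~\AA\ has height
$0.96$~\AA$^{-1}$ at the same cutoff. A network without N--N bonds can therefore
show a peak of nearly the expected position and size. We do not claim that this
happened in Ref.~\onlinecite{Misawa}.

\subsection{The detection limit}

We now turn to the main result. Let $\mu=\nu+\mu_0$, where the N--N part $\nu$ is
supported in $[0,d]$, with $0<d<R$, and the rest $\mu_0$ in $[R,\infty)$. For
$0\le c<R$ we define
\begin{equation}
v_c(r)=\int_{\max(r,c)}^{R}\sqrt{\frac{t^2-c^2}{R^2-t^2}}\;dt
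\quad(0\le r\le R),\qquad \gamma(c)=v_c(0).
\label{eq:v}
\end{equation}
As $c$ grows from $0$ to $R$, $\gamma$ decreases continuously from $R$ to $0$.
The quality of the data thus selects one value of $c$ through
\begin{equation}
\gamma(c)=\min\Big\{R,\ \frac1K\ln\frac1\eps\Big\}.
\label{eq:c}
\end{equation}
We write $v$ and $\gamma$ for this choice, and we call
\begin{equation}
V=\int e^{Kv(r)}\,d\nu(r)
\end{equation}
the visibility of the bonds.

\medskip\noindent{\bf Theorem 1.} {\em There are an absolute constant $p$, and
constants $C$ and $K_0$ depending only on $R$, $d$ and a bound on
$\int(1+r^2)^{-2}d\mu_0$, such that the following holds for all $K\ge K_0$ and
all $0\le\eps<1$.

(a) If $V\ge C(KR)^p$, then $w_->0$ for any data with which $\mu$ is compatible.

(b) Let $g\ge g_->0$ for $r\ge R$, and let
$\theta=\max\{1,\,3K^2/(2\pi\rho g_-R)\}$. If $V\le1/\theta$, then $w_-=0$ for
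the data $S_{\rm obs}=S$ with error bound $\eps$.

(c) Let all N--N bonds have length $d$, and let
$I=\{r\ge0:|r^2-d^2|\le R/K\}$. For any data with which $\mu$ is compatible,
every compatible $\mu'$ satisfies
\begin{equation}
|\mu'(I)-w|\le C(KR)^p\,e^{-Kv(d)} .
\label{eq:count}
\end{equation}
Conversely, if $g\ge g_-$ for $r\ge R$ and $S_{\rm obs}=S$, then
$w-w_-\ge\min\{w,\,e^{-Kv(d)}/\theta\}$.}
\medskip

Up to powers of $K$, the bonds can thus be proved if and only if $V>1$, and bonds
of a single length can be counted to within $e^{-Kv(d)}$ and no better. The proof
uses a maximum principle and the discretization of a logarithmic potential. Both
are standard tools of weighted approximation,\cite{Saff} and potential theory
plays a similar role in Ref.~\onlinecite{Batenkov}. Integrals like $\gamma(c)$
also occur in the asymptotics of prolate spheroidal functions.\cite{Slepian}

\medskip\noindent{\em Extension of $v$ to the complex plane.}
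For ${\rm Im}\,z>0$ let $T(z)=[(z^2-c^2)/(z^2-R^2)]^{1/2}$, with the principal
root, and let $v(z)={\rm Im}\int_R^zT$. We put $v(\bar z)=v(z)$. Let $E$ be the
real set $\{|t|\ge R\}$, to which we add $[-c,c]$ if $c>0$. The boundary value of
$T$ is real and non-negative on $E$, and it equals $-i|T|$ on $(c,R)$. Hence $v$
is continuous and even, agrees with Eq.~(\ref{eq:v}), vanishes for real
$|t|\ge R$, and equals $\gamma$ on $[-c,c]$. Since $T=1+O(z^{-2})$, we have
$v(z)=|{\rm Im}\,z|+O(1)$.

Across the real axis the normal derivative of $v$ jumps by $2\tau(t)$, where
$\tau={\rm Re}\,T$ vanishes outside $E$. Therefore $v$ is harmonic outside $E$,
and
\begin{equation}
v(z)-\gamma=\frac1\pi\int_0^\infty\ln\Big|1-\frac{z^2}{t^2}\Big|\,\tau(t)\,dt .
\label{eq:potential}
\end{equation}
Indeed, the left side minus the right side is harmonic in the plane and is
bounded below by $-O(1+|z|)$. It is thus affine. Being even and zero at the
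origin, it vanishes.

\medskip\noindent{\em Proof of (b).}
Let $H\not\equiv0$ be a test function with $H\le0$ for $r\ge R$, and let
$J=\int|H|\,d\mu_0+\eps\|H\|$. The function $h(s)=H(\sqrt{R^2+s^2})$ is even,
entire and of type at most $K$. Let $a$ be the maximum of $|h|$ on the real axis,
reached at $s_0\ge0$. By Bernstein's inequality $|h(s_0+s)|\ge a(1-Ks)$ for
$s\ge0$. Since $r^2dr\ge Rs\,ds$,
\[
J\ge4\pi\rho g_-Ra\int_0^{1/K}(1-Ks)\,s\,ds=\frac{2\pi\rho g_-R}{3K^2}\,a .
\]
Thus $|H|\le\theta J$ for $|r|\ge R$. If $c>0$, Eq.~(\ref{eq:c}) also gives
$|H|\le\|H\|\le J/\eps=Je^{K\gamma}$ on $[-c,c]$.

The function $\ln|H|-Kv$ is subharmonic outside $E$ and bounded above, and on $E$
it is at most $\ln(\theta J)$. By the Phragm\'en--Lindel\"of principle,
$|H|\le\theta Je^{Kv}$ everywhere. For $S_{\rm obs}=S$ we obtain
\[
L(H)-\eps\|H\|=\int H\,d\nu-J\le(\theta V-1)J\le0 ,
\]
and Eq.~(\ref{eq:dual}) gives $w_-=0$.

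\medskip\noindent{\em A test function that follows $e^{Kv}$.}
In the rest of the proof lengths are in units of $R$, and $C$ may change from
line to line. Let $K'=K-10$, $y=K^{-2}$ and
$n(s)=(K'/2\pi)\int_0^{\sqrt s}\tau\,dt$. For $j=1,2,\dots$ let $\lambda_j$ be
the first point at which $n=j$. We define
\begin{equation}
f(\zeta)=\prod_{j\ge1}\Big(1-\frac{\zeta}{\lambda_j}\Big),\qquad
G(z)=e^{K\gamma}f(z^2+iy)\,f(z^2-iy)\,\sinc^{20}(z/2).
\end{equation}
Since $n(s)\sim K'\sqrt s/2\pi$, we have
$\ln|f(\zeta)|\le\sum_j\ln(1+|\zeta|/\lambda_j)\sim K'|\zeta|^{1/2}/2$. Hence $G$
has type at most $K$. It is even, and non-negative on the real axis.

Let $\zeta=r^2+iy$ and $k(s)=\ln|1-\zeta/s|$. Eq.~(\ref{eq:potential}) and an
integration by parts give
\begin{equation}
\ln|f(\zeta)|-\frac{K'}2\,[v(\sqrt\zeta)-\gamma]
=\int_0^\infty(n-\lfloor n\rfloor)\,k'(s)\,ds .
\label{eq:discrete}
\end{equation}
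Here $0\le n-\lfloor n\rfloor\le\min(1,n)$, and $n\le K\sqrt s$ for $s\le1$
because $\tau\le1$ on $[0,1)$. For $s\ge2|\zeta|$ we have $|k'|\le2|\zeta|/s^2$,
and this range contributes at most $1$. For $s\le2|\zeta|$ we have
$|k'|\le1/s+1/|s-\zeta|$. These two terms contribute at most
$2+\ln(2K^2|\zeta|)$ and $2\ln(5K^2|\zeta|)$. The modulus of
Eq.~(\ref{eq:discrete}) is therefore at most $C+3\ln[K^2(1+r^2)]$.

Moreover, $|T(\sqrt\zeta)|\le1+|\zeta-1|^{-1/2}$. The gradient of $v(\sqrt\zeta)$
is thus $O(({\rm Im}\,\zeta)^{-1/2})$, and
$|v(\sqrt\zeta)-v(r)|\le C\sqrt y=C/K$. Altogether, uniformly in $c$,
\begin{equation}
G(r)\le\frac{CK^{12}e^{Kv(r)}}{(1+r^2)^{4}}\quad(r\ge0),\qquad
G(r)\ge\frac{e^{Kv(r)}}{CK^{12}}\quad(0\le r\le1).
\label{eq:G}
\end{equation}
Let $\Pi$ be a real polynomial in $r^2$ of degree at most two, with coefficients
bounded by $1$. Then $\Pi G$ is a test function. Since $v=0$ for $r\ge1$, and
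$\eps e^{Kv}\le\eps e^{K\gamma}\le1$ on the real axis,
\begin{equation}
\int|\Pi G|\,d\mu_0+2\eps\|\Pi G\|\le CK^{14}.
\label{eq:cost}
\end{equation}

\medskip\noindent{\em Proof of (a).}
We take $H=(1-r^2)G$, a form familiar from sphere packing bounds.\cite{Cohn} A
positive multiple of $H$ lies below $\chi_{[0,1)}$. By
Eqs.~(\ref{eq:compatible}), (\ref{eq:G}) and (\ref{eq:cost}),
\[
L(H)-\eps\|H\|\ge\int H\,d\mu-2\eps\|H\|\ge\frac{(1-d^2)V}{CK^{12}}-CK^{14}.
\]
This is positive when $V$ exceeds a constant times $K^{26}$.

\medskip\noindent{\em Proof of (c).}
Let $t=r^2-d^2$, so that $I$ is the range $|t|\le1/K$. There are $O(K)$ points
$\lambda_j\le2$, and the sum of $1/\lambda_j$ over the others is $O(K)$. On $I$
the first two derivatives of $\ln G$ with respect to $t$ are therefore $O(K/y)$
and $O(K/y^2)$. Since $v$ varies by $O(1/K)$ on $I$, Eq.~(\ref{eq:G}) gives
$G(d)/G\le CK^{24}$ there. By Taylor's formula,
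\[
1-\beta t-Mt^2\le G(d)/G(r)\le1-\beta t+Mt^2\qquad(r\in I),
\]
with $\beta=O(K^3)$ and $M=O(K^{30})$. We may take $M\ge K^2+K|\beta|+\beta^2$.
The left polynomial is then non-positive outside $I$, and the right one is
positive everywhere. The test functions
\[
H^\pm=(1-\beta t\pm Mt^2)\,G/G(d)
\]
thus satisfy $H^-\le\chi_I\le H^+$ and $H^\pm(d)=1$. Applying
Eq.~(\ref{eq:compatible}) to both $\mu$ and $\mu'$, and then Eqs.~(\ref{eq:G})
and (\ref{eq:cost}), we find
\[
|\mu'(I)-w|\le\max_\pm\Big[\int|H^\pm|\,d\mu_0+2\eps\|H^\pm\|\Big]
\le CK^{56}e^{-Kv(d)} .
\]
For the converse, let $w'=\min\{w,e^{-Kv(d)}/\theta\}$. By (b), the part
$\mu_0+w'\delta_d$ of $\mu$ can be replaced, within the error $\eps$, by a measure
with no weight below $R$. Hence $w_-\le w-w'$. This completes the proof.

\medskip
The limit $e^{-Kv(d)}$ has three regimes. For $\eps\ge e^{-K\gamma(d)}$ one has
$c\ge d$, and the limit is simply $\eps$. For $\eps\le e^{-KR}$ one has $c=0$,
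and the limit is $e^{-\kappa K}$, where
\begin{equation}
\kappa=\sqrt{R^2-d^2}.
\end{equation}
In between, noise and truncation both matter, and Eqs.~(\ref{eq:v}) and
(\ref{eq:c}) give the limit in parametric form.

It is interesting to compare this with a modification function, which convolves
$r[g(r)-1]$ with an even kernel $k$ of type $K$. Let $k(0)=1$. Applying the first
fact of Sec.~\ref{sec:details} to $k(\sqrt{(R-d)^2+s^2})$ at $s=i(R-d)$ shows
that $|k|$ reaches at least $e^{-K(R-d)}$ at some distance not smaller than
$R-d$. This is the Dolph--Chebyshev limit on side lobes.\cite{Dolph} For
$d=1.34$~\AA\ and $R=1.508$~\AA,
\[
R-d=0.17~\text{\AA},\qquad\gamma(d)\simeq0.26~\text{\AA},\qquad
\kappa=0.69~\text{\AA}.
\]
The exponent of the truncation error is thus improved by a factor of about $1.5$
with no exponential amplification of the noise, and by a factor of about $4$ for
very accurate data.

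\subsection{The prefactor for exact data}

The powers of $K$ in Theorem 1 have not been optimized, and they are too large
for numerical use. For $\eps=0$ we can remove them altogether.

\medskip\noindent{\bf Theorem 2.} {\em Let $\eps=0$, let all N--N bonds have
length $d$, and let $g$ lie between two positive constants for $r\ge R$. Then
$w_->0$ if and only if $w>w_c(K)$, where
\begin{equation}
w_c(K)=[1+o(1)]\,16\pi^2\rho\,\kappa^2(R+\kappa)\,\bar g\,e^{-\kappa K},\qquad
\ln\bar g=\frac{2\kappa}\pi\int_0^\infty
\frac{\ln g(\sqrt{R^2+s^2})}{s^2+\kappa^2}\,ds ,
\label{eq:wc}
\end{equation}
as $K\to\infty$. For every $K$, $w_c$ is at least one half of the leading term.}
\medskip

The rest of the structure enters only through the geometric mean $\bar g$, as in
the theorems of Szeg\H{o} and Krein, whose method we follow.\cite{Dym} With the
distances used above and $\rho=0.0944$~\AA$^{-3}$ ($3.14$~g/cm$^3$), the leading
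term is $15.7\,\bar g\,e^{-\kappa K}$.

\medskip\noindent{\em Proof.}
By Eq.~(\ref{eq:dual}), $w_c$ is the infimum of $\int|H|\,d\mu_0$ over test
functions with $H(d)=1$ and $H\le0$ for $r\ge R$. In terms of
$h(s)=H(\sqrt{R^2+s^2})$, the conditions are $h(i\kappa)=1$ and $h\le0$ on the
real axis, and
\[
\int|H|\,d\mu_0=\frac12\int_{-\infty}^\infty|h|\,\omega\,ds,\qquad
\omega=4\pi\rho\,|s|\sqrt{R^2+s^2}\;g(\sqrt{R^2+s^2}).
\]
Let $D$ be the outer function of the upper half plane with $|D|^2=\omega$ on the
real axis. The Poisson formula gives
$|D(i\kappa)|^2=\Omega\equiv4\pi\rho\kappa(R+\kappa)\bar g$. The leading term in
Eq.~(\ref{eq:wc}) is $1/Z$, with $Z=e^{\kappa K}/(4\pi\kappa\Omega)$.

For the lower bound we write $-h=FF^*$, so that $|F(i\kappa)F(-i\kappa)|=1$. The
functions $e^{iKs/2}FD$ and $e^{iKs/2}F^*D$ belong to the Hardy space
$\mathcal H^2$, since each is a bounded function times an outer one and is square
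integrable on the axis. Cauchy's formula gives
\[
|F(\pm i\kappa)|=\sqrt Z\,\Big|\int F\sqrt\omega\;e_\pm\,ds\Big|,\qquad
e_+=\overline{e_-}=\sqrt{\frac\kappa\pi}\;\frac{D}{|D|}\,
\frac{e^{iKs/2}}{s-i\kappa}.
\]
The $e_\pm$ are unit vectors of $L^2$. Their overlap $\eta=|\int e_+^2ds|$ is at
most $1$, and it tends to zero with growing $K$ by the Riemann--Lebesgue lemma.
Hence
\[
2\le|F(i\kappa)|^2+|F(-i\kappa)|^2\le Z(1+\eta)\int|h|\,\omega\,ds ,
\]
that is, $w_c\ge1/[Z(1+\eta)]$.

For the upper bound let $\varphi(s)=\int\psi(t)e^{ist}dt$, with $\psi$ real,
smooth and compactly supported in $(0,\infty)$, and with $\varphi(i\kappa)\ne0$.
For large $K$ the function
\[
U(s)=\frac1{2i}\big[e^{-iKs/2}\varphi(s)-e^{iKs/2}\varphi(-s)\big]
\]
has type at most $K/2$. It is real, odd and rapidly decreasing on the real axis,
and $U(i\kappa)^2\sim-e^{\kappa K}\varphi(i\kappa)^2/4$. Thus
$h=U^2/U(i\kappa)^2$ is admissible. By the Riemann--Lebesgue lemma,
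$\int U^2\omega\to\frac12\int|\varphi|^2\omega$, and so
\begin{equation}
\limsup_{K\to\infty}e^{\kappa K}w_c\le
\frac{\int|\varphi|^2\omega\,ds}{|\varphi(i\kappa)|^2}.
\label{eq:ratio}
\end{equation}
Allowing complex $\psi$ does not lower the infimum of this ratio. In fact, as
$\omega$ is even, its numerator and denominator are both sums of the
contributions of ${\rm Re}\,\psi$ and ${\rm Im}\,\psi$.

The closure in $\mathcal H^2$ of the functions $\varphi D$ is invariant under
multiplication by $e^{ist}$, $t\ge0$. It contains the outer function $D/(s+i)^2$,
because $\omega\le C(1+s^2)$ and $te^{-t}$ can be approximated in $L^2$, together
with its derivative, by functions $\psi$. By the Beurling--Lax theorem, a closed
invariant subspace containing an outer function is the whole of
$\mathcal H^2$.\cite{Dym} We may therefore let $\varphi D\to1/(s+i\kappa)$. The
ratio in Eq.~(\ref{eq:ratio}) then tends to $4\pi\kappa\Omega$, which completes
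the proof.

\subsection{An explicit test for a-Si$_3$N$_4$}

The two theorems assume an empty range between $d$ and $R$. We now give a test
that allows for overlapping Gaussian shells and works at the cutoff where the
ripple imitates the peak. Let $\ell=0.346$~\AA, one fifth of the Si--N bond
length, and let $u=r/\ell$, $K=2\pi/\ell=18.16$~\AA$^{-1}$ and
$R=\sqrt{19}\,\ell=1.508$~\AA. We define
\begin{equation}
A=\frac{32\sin\pi u}{\pi u\,(u^2-16)},\qquad B=\frac{19-u^2}{u^2-9},\qquad
H_-=\frac{A^2B}{1.27},\qquad H_+=\frac43A^2 .
\label{eq:test}
\end{equation}
Both $H_\pm$ are test functions, with a double zero at the Si--N distance $u=5$.
Let $I_0=[1.25,1.45]$~\AA.

\medskip\noindent{\bf Theorem 3.} {\em For every sample,
\begin{equation}
w\ge w_-\ge L(H_-)-23\,\eps,\qquad
\mu(I_0)\le w_+(I_0)\le L(H_+)+33\,\eps .
\label{eq:certificate}
\end{equation}
Suppose further that $\rho=0.0944$~\AA$^{-3}$, and that the Si--N bonds form a
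Gaussian shell with $r_0=1.73$~\AA, $\sigma=0.06$~\AA\ and $W\le2.63$. Suppose
that all pairs other than Si--N and N--N bonds lie beyond $6\ell=2.08$~\AA, with
a weight in each interval $[6\ell,r]$ at most $1.5$ times that of a uniform
medium.

(a) If the N--N bonds form a Gaussian shell with $W=0.177$, $r_0=1.34$~\AA\ and
$\sigma=0.04$~\AA, the first bound is at least $0.067-46\,\eps$.

(b) If there are no N--N bonds, the second bound is at most $0.089+66\,\eps$.}
\medskip

For $\eps\le10^{-3}$ the data prove $w>0.02$ in case (a). In case (b) they prove
$\mu(I_0)<0.16$, whereas the N--N shell of case (a) puts more than $0.17$ in
$I_0$. Each structure thus yields data that exclude the other. The widths and the
bound on distant pairs are representative values chosen by us. They serve only to
predict the outcome, and Eq.~(\ref{eq:certificate}) does not depend on them.

\medskip\noindent{\em Proof.}
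Since $A=-2\prod_{j\ne4}(1-u^2/j^2)$, both $\ln|H_\pm|$ are concave functions of
$u^2$ between consecutive zeros. We have $A^2=0.783$ at $u=3.6$ and $A^2=0.755$
at $u=4.2$, so that $H_+\ge\chi_{I_0}$. The function $A^2B$ is positive only for
$9<u^2<19$. At $u^2=12.25$ it equals $1.2509$, and its logarithmic derivative
with respect to $u^2$ is $-0.0042$. By concavity it never exceeds
$1.251\,e^{0.0042\times3.25}<1.27$. Hence $H_-\le\chi_{[0,R)}$.

Let $F$ be $A^2$ or $A^2B$. The function $\phi=uF$ is odd and of type $2\pi$.
With $\Sigma=\sum_{j\ge1}\phi(j/2)^2$, the sampling theorem gives
\[
\|F\|^2=\frac{8\pi^2}3\,\Sigma,\qquad\sup|\phi|^2\le2\Sigma .
\]
The non-zero terms with $u\le5.5$ are listed in Table~\ref{tab:values}, and the
others add less than $0.001$. We find $\Sigma<23.2$ for $A^2$ and $\Sigma<30.3$
for $A^2B$. Therefore $\|H_+\|<33$, $\|H_-\|<23$ and $\sup|\phi|<8$. This proves
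Eq.~(\ref{eq:certificate}).

A Gaussian shell contributes $W\langle\phi\rangle/u_0$ to $\int F\,d\mu$, where
the average is over a normal variable of mean $u_0=r_0/\ell$ and standard
deviation $\sigma/\ell$. By Bernstein's inequality, the error of the $j$-point
Gauss--Hermite rule for $\langle\phi\rangle/u_0$ is at most
\[
\frac{j!}{(2j)!}\,(K\sigma)^{2j}\,\frac8{u_0}.
\]
For the Si--N shell we take $j=5$, and the error is below $0.00013$.
Table~\ref{tab:values} gives $0.01584$ for $A^2$ and $-0.00447$ for $A^2B$. For
the N--N shell we take $j=3$, and the error is below $0.0026$. The table gives
$0.6897$ for $A^2B$.

For $u\ge6$ we have $|B|\le1$, and $A^2$ lies below the decreasing function
$(32/\pi)^2u^{-2}(u^2-16)^{-2}$. After an integration by parts, the contribution
of the distant pairs is bounded in modulus by
\[
1.5\times4\pi\rho\ell^3\Big(\frac{32}\pi\Big)^2\int_6^\infty\frac{du}{(u^2-16)^2}
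=7.65\,\Big(\frac3{320}-\frac{\ln5}{256}\Big)<0.024 .
\]
In case (a) we obtain
\[
\int H_-\,d\mu\ge\frac{0.177\times0.687-2.63\times0.0046-0.024}{1.27}>0.067 ,
\]
and in case (b)
\[
\int H_+\,d\mu\le\frac43\,(2.63\times0.016+0.024)<0.089 .
\]
By Eq.~(\ref{eq:compatible}), $L(H_\pm)$ differs from these integrals by at most
$\eps\|H_\pm\|$. This completes the proof.

\medskip
Finally, the bounds on $w$ carry over to the structural units by
Eq.~(\ref{eq:w}) and ordinary bond counting. Suppose that every N atom is
threefold coordinated, as is nearly the case in the stoichiometric sample of
Ref.~\onlinecite{IM}. The fraction of N(Si$_n$N$_m$) units with $m\ge1$ then lies
between $n_{NN}/3$ and $n_{NN}$. A Si atom has on average $x(3-n_{NN})$ N
neighbors, which at $x=4/3$ falls short of four by $4n_{NN}/3$. A proof of N--N
bonds is therefore also a proof of Si--Si bonds or of under-coordinated Si. For
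$n_{NN}=0.18$ the deficit is $0.24$, in line with the $24\%$ of threefold Si
found in that work.

\section{Conclusions\label{sec:conclusions}}

We have determined when diffraction data prove the presence of N--N bonds in
a-SiN$_x$, independently of any force field. The agreement of a simulated and a
measured peak at $1.3$~\AA\ is not enough, since a termination ripple can have
nearly the same position and height. Up to powers of $K$, the bonds are provable
if and only if their visibility exceeds one, and bonds of length $d$ can be
counted to within $e^{-Kv(d)}$. For exact data the threshold is given, with its
prefactor, by Eq.~(\ref{eq:wc}). These results hold at any stoichiometry, and for
the shortest bonds of any material with positive scattering lengths.

We have also given two test functions in closed form. For representative peak
widths, they decide between the N--N concentration of Ippolito and Meloni and a
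network without N--N bonds, from data up to $18.2$~\AA$^{-1}$ with
$\eps\le10^{-3}$. This accuracy is demanding, in part because the bound covers
the least favorable form of the error.

Two limitations should be kept in mind. First, the limits are sharp among
non-negative RDFs. We have not shown that the extremal RDFs are realized by atomic
configurations, and further chemical information could lower the thresholds.
Second, we did not have the tabulated structure factor of
Ref.~\onlinecite{Misawa}, so we have not decided whether that sample contains
N--N bonds. The test can be applied to it, or to a new measurement, by evaluating
the two integrals $L(H_\pm)$.

\begin{table}[h]
\caption{Values of the functions of Eq.~(\ref{eq:test}) used in the proof of
Theorem 3: sampling points (left) and Gauss--Hermite nodes and weights
(right).\label{tab:values}}
\begin{tabular}{c|c|c||c|c|c|c|c}
$u$ & $uA^2$ & $uA^2B$ & shell & $u$ & weight & $uA^2$ & $uA^2B$\\ \hline
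0.5 & 0.837 & $-1.793$ & Si--N & 4.50457 & 0.011257 & 1.25056 & $-0.14300$\\
1.5 & 0.366 & $-0.908$ &       & 4.76492 & 0.222076 & 0.21953 & $-0.05934$\\
2.5 & 0.437 & $-2.024$ &       & 5       & 0.533333 & 0       & 0\\
3.5 & 2.108 & $4.378$  &       & 5.23508 & 0.222076 & 0.06904 & $-0.03153$\\
4   & 4     & $1.714$  &       & 5.49543 & 0.011257 & 0.09362 & $-0.04946$\\
\cline{4-8}
4.5 & 1.276 & $-0.142$ & N--N  & 3.67260 & 1/6 & 3.2847 & $4.0342$\\
5.5 & 0.093 & $-0.049$ &       & 3.87283 & 2/3 & 4.0437 & $2.6971$\\
    &       &          &       & 4.07307 & 1/6 & 3.7902 & $1.2035$\\
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{Aiyama} T. Aiyama, T. Fukunaga, K. Niihara, T. Hirai, and K. Suzuki,
J. Non-Cryst. Solids {\bf 33}, 131 (1979).
\bibitem{Misawa} M. Misawa, T. Fukunaga, K. Niihara, T. Hirai, and K. Suzuki,
J. Non-Cryst. Solids {\bf 34}, 313 (1979).
\bibitem{IM} M. Ippolito and S. Meloni, arXiv:1102.0145 (2011).
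\bibitem{Hintzsche} L. E. Hintzsche et al., Phys. Rev. B {\bf 86}, 235204 (2012).
\bibitem{Pedretti} E. Pedretti and M. C. Righi, arXiv:2610.38937 (2026).
\bibitem{Cottom} J. Cottom, R. Delhomme, and E. Olsson, arXiv:2607.01407 (2026).
\bibitem{Lorch} E. Lorch, J. Phys. C {\bf 2}, 229 (1969).
\bibitem{Soper} A. K. Soper and E. R. Barney, J. Appl. Cryst. {\bf 45}, 1314
(2012).
\bibitem{RMC} R. L. McGreevy and L. Pusztai, Mol. Simul. {\bf 1}, 359 (1988).
\bibitem{Sullivan} H. W. Sullivan, B. L. Shanks, M. Cervenka, and M. P. Hoepfner,
arXiv:2507.07948 (2025).
\bibitem{Krein} M. G. Krein and A. A. Nudel'man, {\em The Markov Moment Problem
and Extremal Problems} (AMS, Providence, 1977).
\bibitem{Vaaler} J. D. Vaaler, Bull. Am. Math. Soc. {\bf 12}, 183 (1985).
\bibitem{Lawrence} S. Lawrence, arXiv:2408.11766 (2024).
\bibitem{Abbott} R. Abbott, S. Fields, W. I. Jay, P. Oare, and M. Saccardi,
arXiv:2605.20509 (2026).
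\bibitem{Mutzel} S. Mutzel and A. Tilloy, arXiv:2606.09791 (2026).
\bibitem{Candes} E. Cand\`es and C. Fernandez-Granda, arXiv:1211.0290 (2012).
\bibitem{Batenkov} D. Batenkov, L. Demanet, and H. N. Mhaskar, arXiv:1806.09749
(2018).
\bibitem{Eichinger} B. Eichinger, arXiv:2204.05633 (2022).
\bibitem{Sears} V. F. Sears, Neutron News {\bf 3}(3), 26 (1992).
\bibitem{Boas} R. P. Boas, {\em Entire Functions} (Academic, New York, 1954),
Chaps. 6, 7 and 11.
\bibitem{Saff} E. B. Saff and V. Totik, {\em Logarithmic Potentials with External
Fields} (Springer, Berlin, 1997).
\bibitem{Slepian} D. Slepian, J. Math. and Phys. {\bf 44}, 99 (1965).
\bibitem{Cohn} H. Cohn and N. Elkies, Ann. Math. {\bf 157}, 689 (2003).
\bibitem{Dolph} C. L. Dolph, Proc. IRE {\bf 34}, 335 (1946).
\bibitem{Dym} H. Dym and H. P. McKean, {\em Gaussian Processes, Function Theory,
and the Inverse Spectral Problem} (Academic, New York, 1976).
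\end{thebibliography}

\end{document}
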